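\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xpl}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tT}{\tilde T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator*{\esup}{ess\,sup}

\title[Uniqueness in $L^\infty$-optimal transport]{$L^\infty$-optimal transport for twisted cost functions: uniqueness of the $\infty$-cyclically monotone plan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

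\begin{abstract}
We study the $\infty$-cyclically monotone solutions of the problem
\[
\min_{\gamma\in\Pi(\mu,\nu)}\ \gamma\text{-}\esup c(x,y).
\]
We assume that $c$ satisfies a twist condition, which involves neither quasiconvexity nor differentiability, and that $\mu$ gives no mass to Lipschitz hypersurfaces. We prove that every $\infty$-monotone plan is induced by a map and that, for every target measure $\nu$, there is exactly one $\infty$-cyclically monotone plan. The uniqueness is new already for $c(x,y)=|x-y|$ and absolutely continuous $\mu$. It implies that the optimal maps for the costs $|x-y|^p$ converge as $p\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Polish spaces, let $\mu\in\Prob(X)$ and $\nu\in\Prob(Y)$ be Borel probability measures, and let $c:X\times Y\to\R$ be continuous. We write $\Pi(\mu,\nu)$ for the set of transport plans from $\mu$ to $\nu$, that is, of the probability measures on $X\times Y$ with these marginals. The $L^\infty$-optimal transport problem asks for a plan whose largest cost is as small as possible:
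\[
\min_{\gamma\in\Pi(\mu,\nu)}C_\infty[\gamma],\qquad C_\infty[\gamma]:=\gamma\text{-}\esup c.\tag{P$_\infty$}
\]
When $c\ge0$ it is the limit, as $p\to\infty$, of the problems
\[
\min_{\gamma\in\Pi(\mu,\nu)}C_p[\gamma],\qquad C_p[\gamma]:=\Big(\int c^p\,d\gamma\Big)^{1/p}.\tag{P$_p$}
\]
A plan is induced by a map if it has the form $(Id\times T)_\sharp\mu$ for a Borel map $T:X\to Y$.

The functional $C_\infty$ ignores what happens below the maximal cost, so (P$_\infty$) usually has many solutions. Champion, De Pascale and Juutinen \cite{CDJ} singled out the \emph{$\infty$-cyclically monotone} (ICM) ones. For the Euclidean distance they showed that these are the solutions whose restrictions are all optimal, that they include the cluster points of the solutions of (P$_p$), and that they are induced by maps when $\mu$ is absolutely continuous. Jylh\"a \cite{Jyl} developed the theory in Polish spaces, and obtained maps for the costs $h(y-x)$ on $\R^d$ with $h$ strictly quasiconvex. Brizzi, De Pascale and Kausamo \cite{BDK} removed the translation invariance. Their main result \cite[Theorem 2.19]{BDK} concerns compactly supported marginals, with $\mu$ absolutely continuous, and costs which are strictly quasiconvex in $x$, have smooth sublevel sets and satisfy a twist condition on the normals to these sets (see Example \ref{xpl:BDK}). It says that a plan is induced by a map as soon as it is \emph{$\infty$-monotone} (IM), which is the two-point version of ICM.

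Much less is known about the uniqueness of the ICM plan. For the distance cost on the line, it is the monotone plan; see \cite{DL}. In higher dimension uniqueness was proved in \cite{CDJ} for atomic $\nu$. In \cite{Jyl} and \cite[Theorem 3.3]{BDK} it is shown that two ICM maps send the same set to each atom of $\nu$. To our knowledge the question has remained open for targets without atoms, even for $c(x,y)=|x-y|$ in the plane. Accordingly, the limits of (P$_p$), and of its entropic regularization studied by Brizzi, Carlier and De Pascale \cite{BCD}, have been described in terms of cluster points. The classical tool for uniqueness is a dual potential. A duality theory for (P$_\infty$) is due to Barron, Bocea and Jensen \cite{BBJ}, but its dual problem always has trivial solutions. Nontrivial potentials were constructed by De Pascale and Louet \cite{DL} on the line, and recently by De Pascale and Pegon \cite{DP} for the cost $-x\cdot y$, where they prescribe the direction of transport.

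In this paper we prove an $L^\infty$ counterpart of McCann's theorem \cite{McC} on the existence and uniqueness of cyclically monotone maps. Let $X$ be a manifold, let $c$ satisfy the twist condition of Definition \ref{dfn:twist}, and let $\mu$ vanish on Lipschitz hypersurfaces. Then, for every $\nu$,
\begin{enumerate}[(1)]
\item every IM plan in $\Pi(\mu,\nu)$ is induced by a map (Theorem \ref{thm:map});
\item $\Pi(\mu,\nu)$ contains exactly one ICM plan (Theorem \ref{thm:unique});
\item this plan depends continuously on the marginals and, if $c\ge0$ and the problems (P$_p$) have finite values, it is the limit of their solutions as $p\to\infty$ (Corollary \ref{crl:conv}).
\end{enumerate}
Statement (1) contains the main theorem of \cite{BDK} and dispenses with quasiconvexity, smoothness of the sublevel sets, compact supports and absolute continuity. It also covers the costs of \cite{Jyl}, the distance of any complete Riemannian manifold, and repulsive costs such as $-|x-y|$. Statement (2) is our main result. We prove it in arbitrary Polish spaces, assuming only that the IM plans whose first marginal is absolutely continuous with respect to $\mu$ are induced by maps.

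The proof of (1) uses cones, as in \cite{CDJ,Jyl,BDK}, but replaces Lebesgue points by a covering argument. Arguments of this kind are classical for monotone operators \cite{Zaj}. For integral costs, Champion and De Pascale \cite{CD} proved the analogue of (1) for $c$-monotone plans.

For integral costs, uniqueness follows from the existence of maps by averaging two solutions. This does not work here, because the average of two ICM plans need not be IM (Example \ref{xpl:average}). Our starting point is instead the proof of uniqueness on atoms, in the form given in \cite[Section 3]{BDK}. From it we take the improving pairs, their concatenation into chains, and the comparison of masses which forces a chain to come back. In that proof the atom makes the chain close up exactly. Without atoms the chain only returns near its starting point, and the error may exceed the gain. The new ingredient is a \emph{level function}, the smallest function that is invariant along the two maps and dominates both costs. Where a cost is strictly below the level, there is room for the error. Where both costs equal the level, we show that the two plans are jointly IM, so that they coincide.

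\section{Basic definitions and existence of transport maps}

Throughout the paper $X$ and $Y$ are Polish spaces and $c:X\times Y\to\R$ is continuous. Weak convergence of measures is tested against bounded continuous functions. We begin with some definitions and facts from \cite{CDJ,Jyl}. The short proofs are included because we do not assume that the supports are compact.

\begin{dfn}
A set $\Gamma\subset X\times Y$ is \emph{$\infty$-cyclically monotone} (ICM) if, for all $k\ge1$ and all $(x_1,y_1),\dots,(x_k,y_k)\in\Gamma$, not necessarily distinct,
\begin{equation}\label{eq:ICM}
\max_{1\le i\le k}c(x_i,y_i)\le\max_{1\le i\le k}c(x_i,y_{i+1}),\qquad\text{where } y_{k+1}=y_1 .
\end{equation}
It is \emph{$\infty$-monotone} (IM) if \eqref{eq:ICM} holds for $k=2$. A plan is ICM (or IM) if it is concentrated on an ICM (or IM) set.
\end{dfn}

\begin{rmk}\label{rmk:basic}
Using distinct points and arbitrary permutations, as in \cite{BDK}, gives the same notion. Indeed, a permutation splits into cycles, and a cycle violating \eqref{eq:ICM} contains a violating cycle without repetitions through a point of maximal cost.

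Both properties pass to the closure, so a plan is ICM (or IM) exactly when its support is. These properties, and the solutions of (P$_\infty$), do not change if $c$ is replaced by $\frac12+\frac1\pi\arctan c$. We may therefore assume $0\le c\le1$ when convenient.
\end{rmk}

\begin{dfn}
A plan $\gamma\in\Pi(\mu,\nu)$ is a \emph{restrictable minimizer} if, for every nonzero measure $0\le\gamma'\le\gamma$, the plan $\gamma'/\gamma'(X\times Y)$ solves (P$_\infty$) between its own marginals.
\end{dfn}

\begin{lmm}\label{lmm:limit}
Let $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly and let $\gamma_n\in\Pi(\mu_n,\nu_n)$. Assume one of the following:
\begin{enumerate}[(a)]
\item every $\gamma_n$ is ICM;
\item $c\ge0$, $p_n\to\infty$, and $\gamma_n$ solves \textup{(P$_{p_n}$)} between $\mu_n$ and $\nu_n$ with finite value.
\end{enumerate}
Then $(\gamma_n)$ is weakly relatively compact, and its cluster points are ICM plans in $\Pi(\mu,\nu)$.
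\end{lmm}

\begin{proof}
The marginals are tight, hence so is $(\gamma_n)$. If $\gamma_n\to\gamma$ along a subsequence, then $\gamma\in\Pi(\mu,\nu)$ and every point of $\supp\gamma$ is a limit of points of $\supp\gamma_n$. In case (a) we pass to the limit in \eqref{eq:ICM}. In case (b) we use that an optimal plan of finite cost for a continuous nonnegative integral cost has cyclically monotone support \cite[Theorem 5.10]{Vil}. Thus $\sum_i c(x_i,y_i)^{p_n}\le\sum_i c(x_i,y_{i+1})^{p_n}$ on $\supp\gamma_n$. This gives \eqref{eq:ICM} with a factor $k^{1/p_n}$ on the right, and we pass to the limit again.
\end{proof}

\begin{prp}\label{prp:exist}
For all $\mu$ and $\nu$, the problem \textup{(P$_\infty$)} has an ICM solution. Moreover, every restrictable minimizer is ICM.
\end{prp}

\begin{proof}
Assume $0\le c\le1$. Let $\gamma_n$ be a solution of (P$_n$), which exists by \cite[Theorem 4.1]{Vil}. By Lemma \ref{lmm:limit} a subsequence converges to an ICM plan $\gamma$. For $\eta\in\Pi(\mu,\nu)$ and $q\ge1$ we have, along this subsequence,
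\[
C_q[\gamma]=\lim_nC_q[\gamma_n]\le\liminf_nC_n[\gamma_n]\le C_\infty[\eta].
\]
Letting $q\to\infty$ we see that $\gamma$ solves (P$_\infty$).

Now let $\gamma$ be a plan which is not ICM. There are points $(x_i,y_i)\in\supp\gamma$ and a number $t$ with $\max_ic(x_i,y_{i+1})<t<\max_ic(x_i,y_i)$. Choose open sets $U_i\ni x_i$ and $V_i\ni y_i$ with $c<t$ on $U_i\times V_{i+1}$. Let $\eta_i$ be the normalized restriction of $\gamma$ to $U_i\times V_i$, and let $\mu_i,\nu_i$ be its marginals. The plan $\frac1k\sum_i\eta_i$ is bounded by a multiple of $\gamma$, and its $C_\infty$ exceeds $t$. The plan $\frac1k\sum_i\mu_i\otimes\nu_{i+1}$ has the same marginals, and its $C_\infty$ is at most $t$. So $\gamma$ is not restrictable.
\end{proof}

In the rest of this section $X$ is a smooth manifold of dimension $d\ge1$, second countable and without boundary, for instance an open subset of $\R^d$. The space $Y$ is still any Polish space.

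\medskip
\noindent\textbf{Notation.} For $v\in\R^d$ and $\eps>0$ we consider the truncated cone
\[
K(v,\eps):=\{\tau w\,:\,0<\tau<\eps,\ |w-v|<\eps\}.
\]
A \emph{Lipschitz graph} in $\R^d$ is the graph, in some orthonormal coordinates, of a Lipschitz function $\R^{d-1}\to\R$; for $d=1$ it is a point. A \emph{Lipschitz hypersurface} of $X$ is the preimage of a Lipschitz graph under a chart. Absolutely continuous measures vanish on Lipschitz hypersurfaces. So do all measures that vanish on sets of finite $\mathcal H^{d-1}$-measure.

\begin{dfn}
A vector $v\in T_xX$ is a \emph{descent direction} of $c(\cdot,y)$ at $x$ if, in a chart around $x$, there is $\eps>0$ such that
\[
c(x+u,y)<c(x,y)\qquad\text{for all }u\in K(v,\eps).
\]
We denote by $D(x,y)$ the set of these vectors.
\end{dfn}

This is the cone of directions of decrease of Dubovitskii and Milyutin \cite{DM}. It is open, it is stable under multiplication by positive numbers, and it does not contain $0$. A vector $v$ belongs to it exactly when $c(x_n,y)<c(x,y)$ for large $n$ whenever $\tau_n\downarrow0$ and $(x_n-x)/\tau_n\to v$. This shows that $D(x,y)$ does not depend on the chart.

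\begin{dfn}\label{dfn:twist}
The cost $c$ is \emph{$\infty$-twisted} if the following hold for all $x\in X$ and all $y\ne\tilde y$ in $Y$:
\begin{enumerate}[(T1)]
\item if $c(x,y)>c(x,\tilde y)$, then $D(x,y)\neq\emptyset$;
\item if $c(x,y)=c(x,\tilde y)$, then there is $v\in D(x,y)$ with $-v\in D(x,\tilde y)$.
\end{enumerate}
\end{dfn}

We need a standard fact on sets that avoid a cone (compare \cite[Lemma 15.13]{Mat}).

\begin{lmm}\label{lmm:cone}
Let $v\ne0$ and $\eps>0$. If $A\subset\R^d$ and $x'-x\notin K(v,\eps)$ for all $x,x'\in A$, then $A$ is covered by countably many Lipschitz graphs.
\end{lmm}

\begin{proof}
Splitting $A$ into countably many pieces, we may assume that its diameter is less than $\eps|v|$. Given $x,x'\in A$, write $x'-x=\tau v+u$ with $u\perp v$, and order the two points so that $\tau\ge0$. Then $\tau<\eps$. If $|u|<\eps\tau$, then $x'-x=\tau(v+u/\tau)\in K(v,\eps)$, which is excluded. Hence $\tau\le|u|/\eps$. So $A$ is the graph of a Lipschitz function on a subset of $v^\perp$, and this function has a Lipschitz extension to $v^\perp$.
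\end{proof}

\begin{thm}\label{thm:structure}
Let $c$ be $\infty$-twisted and let $\Gamma\subset X\times Y$ be IM. Then the set
\[
\Sigma:=\{x\in X\,:\,(x,y),(x,\tilde y)\in\Gamma\text{ for some }y\neq\tilde y\}
\]
is covered by countably many Lipschitz hypersurfaces.
\end{thm}

\begin{proof}
Countably many charts cover $X$, so we may assume that $X$ is open in $\R^d$. For each $x\in\Sigma$ choose $y_x\ne\tilde y_x$ with $(x,y_x),(x,\tilde y_x)\in\Gamma$ and $c(x,y_x)\ge c(x,\tilde y_x)$. Since $\Gamma$ is IM, for all $x,x'\in\Sigma$
\begin{equation}\label{eq:IM}
\max\{c(x,y_x),c(x',\tilde y_{x'})\}\le\max\{c(x',y_x),c(x,\tilde y_{x'})\}.
\end{equation}
We divide $\Sigma$ into countably many classes to which Lemma \ref{lmm:cone} applies.

\smallskip
\noindent\underline{\textbf{Case 1}}: $c(x,y_x)>c(x,\tilde y_x)$.\\
By (T1) and the continuity of $c$ there are $v\in\mathbb Q^d\setminus\{0\}$, rational numbers $\eps>0$ and $t$, and a ball $U$ with rational centre and radius, such that $x\in U\subset X$ and
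\[
c(\cdot,y_x)<c(x,y_x)\ \text{ on }x+K(v,\eps),\qquad c(\cdot,\tilde y_x)<t<c(x,y_x)\ \text{ on }U.
\]
We classify these points according to $(v,\eps,t,U)$. Suppose that $x,x'$ are in the same class and $x'-x\in K(v,\eps)$. Then $c(x',y_x)<c(x,y_x)$ and $c(x,\tilde y_{x'})<t<c(x,y_x)$, against \eqref{eq:IM}.

\smallskip
\noindent\underline{\textbf{Case 2}}: $c(x,y_x)=c(x,\tilde y_x)$.\\
By (T2), and since the cones of descent directions are open, there are $v\in\mathbb Q^d\setminus\{0\}$ and a rational $\eps>0$ such that
\[
c(\cdot,y_x)<c(x,y_x)\ \text{ on }x+K(v,\eps),\qquad c(\cdot,\tilde y_x)<c(x,\tilde y_x)\ \text{ on }x-K(v,\eps).
\]
We classify these points according to $(v,\eps)$. Suppose that $x,x'$ are in the same class and $x'-x\in K(v,\eps)$. The first inequality at $x$ gives $c(x',y_x)<c(x,y_x)$. The second inequality at $x'$ gives $c(x,\tilde y_{x'})<c(x',\tilde y_{x'})$. Together they contradict \eqref{eq:IM}.
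\end{proof}

The extension of the main theorem of \cite{BDK} follows at once.

\begin{thm}\label{thm:map}
Let $c$ be $\infty$-twisted, let $\mu\in\Prob(X)$ vanish on Lipschitz hypersurfaces and let $\nu\in\Prob(Y)$. Then every IM plan $\gamma\in\Pi(\mu,\nu)$ is induced by a map.
\end{thm}

\begin{proof}
Theorem \ref{thm:structure}, applied to $\supp\gamma$, gives a Borel set $N$ with $\mu(N)=0$ such that the projection to $X$ is injective on the Borel set $\supp\gamma\setminus(N\times Y)$. By the Lusin--Souslin theorem \cite[Theorem 15.1 and Corollary 15.2]{Kec}, this set is the graph of a Borel map $T$ defined on a Borel subset of $X$. We extend $T$ by a constant. Then $\gamma$ is concentrated on the graph of $T$, so $\gamma=(Id\times T)_\sharp\mu$.
\end{proof}

\section{On the uniqueness of the ICM plan}

In this section $X$ is again any Polish space. The geometry enters only through the following property.

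\begin{dfn}
A measure $\mu\in\Prob(X)$ has the \emph{Monge property} for $c$ if every IM plan whose first marginal is absolutely continuous with respect to $\mu$ is induced by a map.
\end{dfn}

This property is inherited by every $\mu'\ll\mu$. By Theorem \ref{thm:map} it holds when $c$ is $\infty$-twisted and $\mu$ vanishes on Lipschitz hypersurfaces.

We shall prove uniqueness by showing that the following situation is impossible. It is assumed from here to the end of Lemma \ref{lmm:ties}.

\begin{enumerate}
\item[(H)] The cost satisfies $0\le c\le1$ and $\mu$ has the Monge property. The plans $\gamma=(Id\times T)_\sharp\mu$ and $\tilde\gamma=(Id\times\tT)_\sharp\mu$ are ICM elements of $\Pi(\mu,\nu)$, and $T\ne\tT$ $\mu$-almost everywhere.
\end{enumerate}

Almost everywhere refers to $\mu$ on $X$ and to $\nu$ on $Y$. Some of the sets below are analytic rather than Borel. Analytic sets are stable under countable unions and intersections and under Borel images and preimages, and they are measurable for the completion of every finite Borel measure \cite[Proposition 14.4 and Theorem 21.10]{Kec}.

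\medskip
\noindent\textbf{Notation.} We write $Tx$ for $T(x)$ and set
\[
a(x):=c(x,Tx),\qquad\tilde a(x):=c(x,\tT x).
\]
A measurable function $f$ on $Y$ is \emph{invariant} if $f\circ T=f\circ\tT$ a.e. A measurable set $P\subset Y$ is invariant if its indicator function is. Unions and differences of invariant sets are invariant.

Let $\mathcal F$ be the family of the invariant Borel functions $f:Y\to[0,1]$ with $f\circ T\ge\max\{a,\tilde a\}$ a.e. It contains the constant $1$ and is closed under countable infima. Let $s\in\mathcal F$ be the infimum of a minimizing sequence for $\int f\,d\nu$. Then $s$ minimizes this integral, and comparing with $\min\{s,f\}$ we get $s\le f$ a.e.\ for every $f\in\mathcal F$. We call $s$ the \emph{level function}. Taking $f$ equal to $t\in[0,1]$ on a Borel representative of $P$ and to $1$ elsewhere, we obtain:
\begin{equation}\label{eq:minimal}
\begin{gathered}
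\text{if $P$ is invariant and $\max\{a,\tilde a\}\le t$ a.e.\ on $T^{-1}(P)$,}\\
\text{then $s\le t$ a.e.\ on $P$.}
\end{gathered}
\end{equation}
We fix a Borel set $X_0$ of full measure such that every $x\in X_0$ satisfies
\begin{gather*}
(x,Tx)\in\supp\gamma,\qquad(x,\tT x)\in\supp\tilde\gamma,\qquad Tx\ne\tT x,\\
\sigma(x):=s(Tx)=s(\tT x)\ge\max\{a(x),\tilde a(x)\}.
\end{gather*}
Then $X_0=S\cup\tilde S\cup Z$, where
\begin{gather*}
S:=\{x\in X_0:a(x)<\sigma(x)\},\qquad\tilde S:=\{x\in X_0:\tilde a(x)<\sigma(x)\},\\
Z:=\{x\in X_0:a(x)=\tilde a(x)=\sigma(x)\}.
\end{gather*}
A pair $(z,x)\in X_0\times X_0$ is \emph{improving} if
\begin{equation}\label{eq:improving}
\max\{c(x,Tz),\,c(z,\tT x)\}<\max\{a(z),\,\tilde a(x)\}.
\end{equation}
We denote by $R$ the Borel set of the improving pairs, and we put $R_W:=R\cap(W\times W)$ for $W\subset X$. Exchanging $T$ and $\tT$ replaces $R$ by its transpose, swaps $S$ and $\tilde S$, and leaves $s$, $\sigma$ and $Z$ unchanged.

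\medskip
The first lemma is the only place where the Monge property is needed to contradict (H). It plays the role of \cite[Lemma 3.1]{BDK}.

\begin{lmm}\label{lmm:pairs}
If $A\subset X_0$ is a Borel set with $\mu(A)>0$, then $R_A\ne\emptyset$.
\end{lmm}

\begin{proof}
The graphs of $T$ and $\tT$ over $A$ are both IM. If $R_A=\emptyset$, then their union is IM as well, because the IM inequality for $(z,Tz)$ and $(x,\tT x)$ is the negation of \eqref{eq:improving}. So the normalized restriction of $\gamma+\tilde\gamma$ to $A\times Y$ is an IM plan, and its first marginal is absolutely continuous with respect to $\mu$. It is not induced by a map, since $T\ne\tT$ on $A$. This contradicts the Monge property.
\end{proof}

\begin{dfn}
Let $Q\subset X_0\times X_0$ be a Borel set. A \emph{$Q$-chain} from $y$ to $y'$ is a sequence $(z_1,x_1),\dots,(z_k,x_k)$ of elements of $Q$ such that
\[
Tz_1=y,\qquad\tT x_j=Tz_{j+1}\quad(1\le j<k),\qquad\tT x_k=y'.
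\]
We also allow the empty chain, with $k=0$, from $y$ to itself. For $B\subset Y$ we set
\begin{gather*}
Q(B):=\{\tT x\,:\,(z,x)\in Q,\ Tz\in B\},\\
Q^*(B):=B\cup Q(B)\cup Q(Q(B))\cup\cdots.
\end{gather*}
\end{dfn}

Thus $Q^*(B)$ is the set of the endpoints of the $Q$-chains that start in $B$. If $B$ is analytic, so are $Q(B)$ and $Q^*(B)$. The next lemma is a version of the Poincar\'e recurrence theorem for chains.

\begin{lmm}\label{lmm:return}
Let $W\subset X_0$ and $Q\subset W\times W$ be Borel sets. Assume that $Q$ meets $A\times A$ for every Borel set $A\subset W$ with $\mu(A)>0$. Let $B\subset Y$ be analytic.
\begin{enumerate}[(1)]
\item We have $\tT x\in Q(B)$ for a.e.\ $x\in W\cap T^{-1}(B)$.
\item If $\mu\big(T^{-1}(Q^*(B))\setminus W\big)=0$, then $Q^*(B)$ is invariant.
\item If $\mu\big(T^{-1}(\tT(W))\setminus W\big)=0$ and $E\subset W$ is a Borel set with $\mu(E)>0$, then there are $x_0,w\in E$ and a $Q$-chain from $\tT x_0$ to $Tw$.
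\end{enumerate}
\end{lmm}

\begin{proof}
(1) The set of the points $x\in W\cap T^{-1}(B)$ with $\tT x\notin Q(B)$ is measurable. If it were not negligible, it would contain a Borel set $A$ of positive measure, and there would be a pair $(z,x)\in Q\cap(A\times A)$. Since $Tz\in B$, we would get $\tT x\in Q(B)$, a contradiction.

(2) The set $P=Q^*(B)$ satisfies $Q(P)\subset P$. By (1), applied to $P$, we have $T^{-1}(P)\subset\tT^{-1}(P)$ up to a negligible set. Both sets have measure $\nu(P)$, so they agree up to a negligible set.

(3) The set $P=Q^*(\tT(E))$ is contained in $\tT(W)$, so it is invariant by (2). Every $w\in E$ satisfies $\tT w\in P$. Hence almost every $w\in E$ satisfies $Tw\in P$.
\end{proof}

By Lemma \ref{lmm:pairs}, the hypothesis on $Q$ holds for $Q=R_W$. It also holds, trivially, for the diagonal of $W\times W$.

We now see what cyclical monotonicity says about a chain which is not closed.

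\begin{lmm}\label{lmm:closing}
Every $R$-chain $(z_j,x_j)_{j=1}^k$ with $k\ge1$ satisfies
\[
L:=\max_{1\le j\le k}\max\{a(z_j),\tilde a(x_j)\}\le\max\{c(z_k,Tz_1),\,c(x_1,\tT x_k)\}.
\]
\end{lmm}

\begin{proof}
By \eqref{eq:improving} we have
\begin{align*}
c(z_j,Tz_{j+1})&=c(z_j,\tT x_j)<L\qquad(1\le j<k),\\
c(x_j,\tT x_{j-1})&=c(x_j,Tz_j)<L\qquad(1<j\le k).
\end{align*}
If $L=a(z_m)$ for some $m$, we apply \eqref{eq:ICM} to the points $(z_j,Tz_j)\in\supp\gamma$. By the first line, $c(z_k,Tz_1)\ge L$. Otherwise $L=\tilde a(x_m)$ for some $m$, and we apply \eqref{eq:ICM} to the points $(x_j,\tT x_j)\in\supp\tilde\gamma$ in reverse order. By the second line, $c(x_1,\tT x_k)\ge L$.
\end{proof}

The following two lemmas are the core of the proof. The first one says that, up to negligible sets, no point of $Y$ is reached below its level by both maps.

\begin{lmm}\label{lmm:singular}
The measures $T_\sharp(\mu|_S)$ and $\tT_\sharp(\mu|_{\tilde S})$ are mutually singular.
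\end{lmm}

\begin{proof}
Fix countable bases of nonempty open sets of $X$ and $Y$. We call a triple $(t,U,V)$ \emph{admissible} if $t$ is rational, $U$ and $V$ belong to these bases, and $c<t$ on $U\times V$. If $x\in S$, then $c(x,Tx)<s(Tx)$. By the continuity of $c$ there is an admissible triple with
\begin{equation}\label{eq:admissible}
x\in U,\qquad Tx\in V,\qquad s(Tx)>t.
\end{equation}
The same holds for $x\in\tilde S$, with $\tT$ in place of $T$.

Let $g_U$ and $\tilde g_U$ be Borel densities of $T_\sharp(\mu|_U)$ and $\tT_\sharp(\mu|_U)$ with respect to $\nu$. By \eqref{eq:admissible}, the measure $T_\sharp(\mu|_S)$ is concentrated on the union, over all admissible triples, of the sets $V\cap\{s>t\}\cap\{g_U>0\}$. Likewise $\tT_\sharp(\mu|_{\tilde S})$ is concentrated on the union of the sets $V\cap\{s>t\}\cap\{\tilde g_U>0\}$.

Suppose that the two measures are not mutually singular. They are both bounded by $\nu$, so a set of the first family and a set of the second family meet in a Borel set $B$ with $\nu(B)>0$. Let $(t_1,U,V)$ and $(t_2,\tilde U,\tilde V)$ be the corresponding triples and let $t=\max\{t_1,t_2\}$. Then $0<t<1$ and
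\begin{gather}
s>t\ \text{ on }B,\qquad c<t\ \text{ on }(U\cup\tilde U)\times B,\label{eq:room}\\
\nu|_B\ll T_\sharp(\mu|_U),\qquad\nu|_B\ll\tT_\sharp(\mu|_{\tilde U}).\label{eq:ac}
\end{gather}
We construct an $R$-chain from $B$ to $B$ that starts in $U$, visits a cost larger than $t$ and ends in $\tilde U$. We use the following consequence of parts (1) and (2) of Lemma \ref{lmm:return}. If $W\subset X$ is Borel and $B'\subset Y$ is analytic, then $R^*(R_W(B'))$ is invariant and contains $\tT x$ for a.e.\ $x\in W\cap T^{-1}(B')$. Therefore
\begin{equation}\label{eq:through}
Tx\in R^*(R_W(B'))\qquad\text{for a.e.\ }x\in W\cap T^{-1}(B').
\end{equation}

\smallskip
\noindent\underline{\textbf{Step 1}}: \emph{starting in $U$.}\\
Let $P_1:=R^*(R_U(B))$, an invariant set. By \eqref{eq:through}, $\mu\big(U\cap T^{-1}(B\setminus P_1)\big)=0$. By \eqref{eq:ac}, $\nu(B\setminus P_1)=0$.

\smallskip
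\noindent\underline{\textbf{Step 2}}: \emph{visiting a large cost.}\\
Let $H:=\{a>t\}$ and $\tilde H:=\{\tilde a>t\}$, and consider the invariant set
\[
P_2:=R^*(R_H(P_1))\cup R^*(R_{\tilde H}(P_1)).
\]
By \eqref{eq:through}, $Tx\in P_2$ for a.e.\ $x\in(H\cup\tilde H)\cap T^{-1}(P_1)$. In other words, $\max\{a,\tilde a\}\le t$ a.e.\ on $T^{-1}(P_1\setminus P_2)$. The set $P_1\setminus P_2$ is invariant, so \eqref{eq:minimal} gives $s\le t$ a.e.\ on it. Since $s>t$ on $B$, Step 1 yields $\nu(B\setminus P_2)=0$.

\smallskip
\noindent\underline{\textbf{Step 3}}: \emph{ending in $\tilde U$.}\\
By Step 2 and \eqref{eq:ac}, the set $\tilde U\cap\tT^{-1}(B\cap P_2)$ has positive measure. Almost every point $x$ of this set satisfies $Tx\in P_2$, by invariance, and hence $\tT x\in R_{\tilde U}(P_2)$, by Lemma \ref{lmm:return}(1). So $B\cap R_{\tilde U}(P_2)\ne\emptyset$.

\smallskip
Going back through the definitions of $P_2$ and $P_1$, we find an $R$-chain $(z_j,x_j)_{j=1}^k$ with
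\[
Tz_1\in B,\qquad x_1\in U,\qquad z_k\in\tilde U,\qquad\tT x_k\in B,
\]
one of whose pairs lies in $H\times H$ or in $\tilde H\times\tilde H$. For this chain the number $L$ of Lemma \ref{lmm:closing} is larger than $t$. On the other hand $c(z_k,Tz_1)<t$ and $c(x_1,\tT x_k)<t$, by \eqref{eq:room}. This contradicts Lemma \ref{lmm:closing}.
\end{proof}

\begin{lmm}\label{lmm:ties}
The set $Z$ is negligible.
\end{lmm}

\begin{proof}
We first prove the following.

\smallskip
\noindent\underline{\textbf{Claim}}. \emph{For every $z\in Z$, the set
\[
E:=\{x\in Z\,:\,\sigma(x)\le\sigma(z),\ (z,x)\in R\}
\]
is negligible.}

\smallskip
Let $t:=\sigma(z)=a(z)$ and $W:=\{x\in X_0:\sigma(x)\le t\}$. Then $z\in W$ and $E\subset W$. We have $a\le t$ and $\tilde a\le t$ on $W$, so \eqref{eq:improving} gives
\begin{equation}\label{eq:below}
c(x',Tz')<t\quad\text{and}\quad c(z',\tT x')<t\qquad\text{for all }(z',x')\in R_W.
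\end{equation}
Moreover $\tT(W)\subset\{s\le t\}$ and $X_0\cap T^{-1}(\{s\le t\})=W$. So Lemma \ref{lmm:return}(3) applies to $Q=R_W$.

If $\mu(E)>0$, we obtain $x_0,w\in E$ and an $R_W$-chain $(z_j,x_j)_{j=1}^k$, with $k\ge0$, from $\tT x_0$ to $Tw$. Put $z_0:=z$ and $z_{k+1}:=w$. Then $(z_j,x_j)\in R_W$ and $\tT x_j=Tz_{j+1}$ for $0\le j\le k$. Also $(z,w)\in R_W$. By \eqref{eq:below},
\[
c(z_j,Tz_{j+1})<t\quad(0\le j\le k),\qquad c(z_{k+1},Tz_0)<t.
\]
Since $c(z_0,Tz_0)=t$, the points $(z_j,Tz_j)\in\supp\gamma$, $0\le j\le k+1$, violate \eqref{eq:ICM}. This proves the Claim.

\smallskip
Exchanging $T$ and $\tT$, we also find that for every $x\in Z$ the set $\{z\in Z:\sigma(z)\le\sigma(x),\ (z,x)\in R\}$ is negligible. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
(\mu\otimes\mu)(R_Z)=0.
\end{equation}
Suppose that $\mu(Z)>0$. Let $F(x):=(x,Tx,\tT x)$, and let $Z'$ be the set of the points $x\in Z$ such that $F(x)$ belongs to the support of $F_\sharp(\mu|_Z)$. Then $\mu(Z')=\mu(Z)$, so Lemma \ref{lmm:pairs} gives an improving pair $(z,x)\in Z'\times Z'$. Condition \eqref{eq:improving} is a strict inequality between continuous functions of $(F(z),F(x))$. Hence there are open sets $O\ni F(z)$ and $O'\ni F(x)$ such that
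\[
\big(Z\cap F^{-1}(O)\big)\times\big(Z\cap F^{-1}(O')\big)\subset R_Z.
\]
Both factors have positive measure, by the definition of $Z'$. This contradicts \eqref{eq:fubini}.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thm:unique}
Let $X$ and $Y$ be Polish spaces, let $c:X\times Y\to\R$ be continuous and let $\mu\in\Prob(X)$ have the Monge property for $c$. Then, for every $\nu\in\Prob(Y)$, the set $\Pi(\mu,\nu)$ contains exactly one ICM plan. This plan is induced by a map, and it is the only restrictable minimizer of \textup{(P$_\infty$)}.

In particular these conclusions hold if $X$ is a manifold, $c$ is $\infty$-twisted and $\mu$ vanishes on Lipschitz hypersurfaces.
\end{thm}

\begin{proof}
An ICM plan exists by Proposition \ref{prp:exist}, and every ICM plan is induced by a map by the Monge property. Suppose that two ICM plans in $\Pi(\mu,\nu)$ are induced by maps $T$ and $\tT$ such that $G:=\{T\ne\tT\}$ has positive measure. The maps agree outside $G$, so $T_\sharp(\mu|_G)=\tT_\sharp(\mu|_G)$. We replace $\mu$ by $\mu|_G/\mu(G)$ and $\nu$ by the common image of this measure, and we normalize $c$ as in Remark \ref{rmk:basic}. Then (H) holds.

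By Lemma \ref{lmm:ties}, $\mu(S\cup\tilde S)=1$. By Lemma \ref{lmm:singular} there is a Borel set $P\subset Y$ such that, up to negligible sets,
\begin{equation}\label{eq:inclusions}
S\subset T^{-1}(P),\qquad\tilde S\subset\tT^{-1}(Y\setminus P).
\end{equation}
Consequently
\[
1\le\mu(S)+\mu(\tilde S)\le\nu(P)+\nu(Y\setminus P)=1.
\]
So $\mu(S\cap\tilde S)=0$, and the inclusions in \eqref{eq:inclusions} are equalities up to negligible sets. It follows that the sets $S$, $X\setminus\tilde S$, $T^{-1}(P)$ and $\tT^{-1}(P)$ agree up to negligible sets. After exchanging $T$ with $\tT$ and $P$ with $Y\setminus P$, if necessary, we may assume that $\mu(S)>0$.

Let $W:=(S\setminus\tilde S)\cap\tT^{-1}(P)$. Then $\mu(W)>0$ and
\[
a<\sigma=\tilde a\qquad\text{on }W.
\]
Since $\tT(W)\subset P$, we also have $\mu\big(T^{-1}(\tT(W))\setminus W\big)=0$. As in \eqref{eq:admissible}, there are a number $t$ and open sets $U$ and $V$, with $c<t$ on $U\times V$, such that
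\[
E:=\{x\in W\cap U\,:\,Tx\in V,\ \sigma(x)>t\}
\]
has positive measure. We apply Lemma \ref{lmm:return}(3), with $Q$ equal to the diagonal of $W\times W$. It gives $x_0,w\in E$ and $x_1,\dots,x_k\in W$, with $k\ge0$, such that
\[
\tT x_{j-1}=Tx_j\quad(1\le j\le k),\qquad\tT x_k=Tw.
\]
We have $\sigma(x_j)=s(Tx_j)=s(\tT x_{j-1})=\sigma(x_{j-1})$. So all the points $x_j$ have the same level $\ell:=\sigma(x_0)>t$, and $c(x_j,\tT x_j)=\ell$ for $0\le j\le k$. However,
\[
c(x_j,\tT x_{j-1})=a(x_j)<\ell\quad(1\le j\le k),\qquad c(x_0,\tT x_k)=c(x_0,Tw)<t<\ell.
\]
The points $(x_j,\tT x_j)\in\supp\tilde\gamma$, taken in reverse order, therefore violate \eqref{eq:ICM}. This contradiction proves uniqueness.

Finally, let $\gamma$ be the ICM plan and let $0\le\gamma'\le\gamma$ be nonzero. The normalization of $\gamma'$ is ICM, and its first marginal has the Monge property. It is thus the only ICM plan between its marginals, so it solves (P$_\infty$) by Proposition \ref{prp:exist}. Hence $\gamma$ is a restrictable minimizer. By the same proposition every restrictable minimizer is ICM, and so it equals $\gamma$.
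\end{proof}

\begin{crl}\label{crl:conv}
Under the assumptions of Theorem \ref{thm:unique}, let $\gamma=(Id\times T)_\sharp\mu$ be the ICM plan in $\Pi(\mu,\nu)$.
\begin{enumerate}[(1)]
\item Suppose that $c\ge0$ and that \textup{(P$_p$)} has finite value for all $p\ge1$. Then any solutions $\gamma_p$ of \textup{(P$_p$)} converge weakly to $\gamma$ as $p\to\infty$.
\item If $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly and $\gamma_n\in\Pi(\mu_n,\nu_n)$ is ICM, then $\gamma_n\to\gamma$ weakly.
\end{enumerate}
In both cases, if the approximating plans have first marginal $\mu$ and are induced by maps, then these maps converge to $T$ in $\mu$-measure.
\end{crl}

\begin{proof}
By Lemma \ref{lmm:limit} and Theorem \ref{thm:unique}, every sequence of approximating plans has a subsequence converging to $\gamma$. This proves (1) and (2).

Suppose now that $\gamma_n=(Id\times T_n)_\sharp\mu\to\gamma$, and let $\eps,\delta>0$. By Lusin's theorem, $T$ is continuous on a compact set $C$ with $\mu(X\setminus C)<\delta$. The set $\{(x,y)\in C\times Y:d_Y(y,Tx)\ge\eps\}$ is closed and $\gamma$-negligible, so its $\gamma_n$-measure tends to $0$. Hence $\limsup_n\mu(\{d_Y(T_n,T)\ge\eps\})\le\delta$.
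\end{proof}

\begin{rmk}
Let $\mu$ and $\nu$ have compact supports in $\R^d$, let $c>0$, and let $\eps_p>0$ satisfy $\eps_p^{1/p}\to0$. Consider the minimizers over $\Pi(\mu,\nu)$ of $\int c^p\,d\eta+\eps_p\operatorname{Ent}(\eta\,|\,\mu\otimes\nu)$, where $\operatorname{Ent}$ is the relative entropy. It is proved in \cite[Section 4]{BCD} that all their cluster points as $p\to\infty$ are ICM. If $\mu$ has the Monge property, the whole family therefore converges to $\gamma$.
\end{rmk}

\section{Some examples}

We first check the twist condition for several classes of costs. For each of them Theorems \ref{thm:map} and \ref{thm:unique} apply to every $\mu$ that vanishes on Lipschitz hypersurfaces and to every $\nu$. We then give some counterexamples.

Recall that $f:\R^d\to\R$ is strictly quasiconvex if $f((1-\tau)x+\tau x')<\max\{f(x),f(x')\}$ whenever $x\ne x'$ and $0<\tau<1$. If $c(\cdot,y)$ is strictly quasiconvex, then
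\begin{equation}\label{eq:qc}
c(b,y)<c(x,y)\quad\Longrightarrow\quad b-x\in D(x,y).
\end{equation}
Indeed, for $w$ close to $b-x$ we have $c(x+w,y)<c(x,y)$, and then $c(x+\tau w,y)<c(x,y)$ for $0<\tau<1$.

\begin{xpl}\label{xpl:BDK}
The costs of \cite{BDK} are the continuous functions $c:\R^d\times\R^d\to[0,\infty)$ with the following properties:
\begin{enumerate}[(i)]
\item each function $c(x,\cdot)$ has exactly one zero, and each function $c(\cdot,y)$ has infimum $0$;
\item each function $c(\cdot,y)$ is strictly quasiconvex;
\item the sets $\{c(\cdot,y)\le\lambda\}$, $\lambda>0$, have $C^1$ boundary;
\item if $c(x,y)=c(x,\tilde y)=\lambda>0$ and the sets $C=\{c(\cdot,y)\le\lambda\}$ and $\tilde C=\{c(\cdot,\tilde y)\le\lambda\}$ have the same outer unit normal at $x$, then $y=\tilde y$.
\end{enumerate}
These costs are $\infty$-twisted. If $c(x,y)>c(x,\tilde y)$, then $c(x,y)>0=\inf c(\cdot,y)$, and (T1) follows from \eqref{eq:qc}.

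Let now $c(x,y)=c(x,\tilde y)=\lambda$ with $y\ne\tilde y$. Then $\lambda>0$ by (i). An interior point of $C$ is the midpoint of two distinct points of $C$. Hence $\interior C=\{c(\cdot,y)<\lambda\}$, which is nonempty by (i), and $x\in\partial C$. The same holds for $\tilde C$. By \eqref{eq:qc}, the open convex cones generated by $\interior C-x$ and by $x-\interior\tilde C$ are contained in $D(x,y)$ and in $-D(x,\tilde y)$ respectively. If they were disjoint, a hyperplane would separate them, and $C$ and $\tilde C$ would have a common outer unit normal at $x$. This is excluded by (iii) and (iv), so (T2) holds.

The argument shows that (iii) can be dropped, provided (iv) is read as the absence of a common outer normal when $y\ne\tilde y$.
\end{xpl}

\begin{xpl}
Let $c(x,y)=h(y-x)$ on $\R^d\times\R^d$, with $h$ continuous and strictly quasiconvex, as in \cite{Jyl}. Let $y\ne\tilde y$, let $c(x,y)\ge c(x,\tilde y)$, and put $v=(y-\tilde y)/2$. Then
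\[
c(x+v,y)=h\Big(\frac{(y-x)+(\tilde y-x)}2\Big)<c(x,y),
\]
so $v\in D(x,y)$ by \eqref{eq:qc}. If the two costs are equal, exchanging $y$ and $\tilde y$ gives $-v\in D(x,\tilde y)$. So $c$ is $\infty$-twisted.

In particular, let $c(x,y)=|x-y|$, let $\mu$ be absolutely continuous, and let $\mu$ and $\nu$ have compact supports. Then the $\infty$-Wasserstein problem has exactly one restrictable solution, and the optimal maps for the costs $|x-y|^p$ converge to it in measure as $p\to\infty$.
\end{xpl}

For the next two examples we note a second criterion. Suppose that, in a chart, $c(x+u,y)\le c(x,y)+\xi\cdot u+o(|u|)$ as $u\to0$. Then
\begin{equation}\label{eq:super}
\xi\cdot v<0\quad\Longrightarrow\quad v\in D(x,y).
\end{equation}

\begin{xpl}
Let $X\subset\R^d$ be open. Assume that $c$ is differentiable in $x$, that $\nabla_xc$ never vanishes, and that for every $x$ the map
\[
y\longmapsto\Big(c(x,y),\ \frac{\nabla_xc(x,y)}{|\nabla_xc(x,y)|}\Big)
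\]
is injective. Then (T1) follows from \eqref{eq:super}. So does (T2), with $v=\tilde n-n$, where $n\ne\tilde n$ are the normalized gradients at $(x,y)$ and $(x,\tilde y)$. No convexity is needed. One example is $c(x,y)=-x\cdot y$, either with $X=Y=(0,\infty)^d$, or with $X=\R^d$ and $Y$ the unit sphere.

The same argument applies to $c(x,y)=-|x-y|$ on $\R^d\times\R^d$, whose sublevel sets in $x$ are complements of balls. At $y=x$ this cost is not differentiable, but there every $v\ne0$ is a descent direction, and no other $\tilde y$ has the same cost.
\end{xpl}

\begin{xpl}
Let $X=Y$ be a complete connected Riemannian manifold and let $c$ be its distance. Given $y\ne x$, let $e$ be the unit initial velocity of any minimizing geodesic from $x$ to $y$. Let $q\ne x$ be a point of this geodesic close to $x$. Then $c(\cdot,y)\le c(\cdot,q)+c(q,y)$, with equality at $x$, and $c(\cdot,q)$ is smooth near $x$ with gradient $-e$ at $x$. By \eqref{eq:super}, $D(x,y)$ contains every $v$ with $\langle e,v\rangle>0$. This proves (T1).

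If $y\ne\tilde y$ are at the same distance $\lambda$ from $x$, then $\lambda>0$, $y=\exp_x(\lambda e)$ and $\tilde y=\exp_x(\lambda\tilde e)$. So $e\ne\tilde e$, and (T2) holds with $v=e-\tilde e$. No assumption on the curvature or on the cut locus is required.
\end{xpl}

\begin{xpl}\label{xpl:average}
The average of two ICM plans need not be IM. Let $X=Y=\{0,1,2\}$ with the uniform measures, and let $c=1$ except for $c(0,2)=c(1,0)=0$. Consider the graphs of the maps $i\mapsto i$ and $i\mapsto i+1$ (mod $3$). The cost equals $1$ on both, so a violation of \eqref{eq:ICM} within one of them can only use exchanges of zero cost. This would require the map to send $\{0\}$ to $\{2\}$, or $\{1\}$ to $\{0\}$, or $\{0,1\}$ to $\{0,2\}$, and neither map does. So both graphs are ICM. Their union contains $(0,0)$ and $(1,2)$, hence it is not IM.
\end{xpl}

\begin{xpl}
None of the three assumptions of Theorem \ref{thm:map} can be omitted, either there or in the last part of Theorem \ref{thm:unique}. In each of the following cases the cost depends on only one variable on $\supp\mu\times\supp\nu$. Thus every plan is ICM, including $\mu\otimes\nu$, which is not induced by a map, and there are infinitely many plans.
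\begin{enumerate}[(a)]
\item Let $c(x,y)=|x-y|$ on $\R^d\times\R^d$ with $d\ge2$. Let $\mu$ be the uniform measure on $[0,1]^{d-1}\times\{0\}$, and let $\nu$ give mass $\frac12$ to each of the points $(0,\dots,0,\pm1)$. The cost is $\infty$-twisted, but $\mu$ charges a hyperplane.
\item Let $X=(0,1)$ and $Y=\{0,1\}$ with the uniform measures, and let $c(x,y)=y$. Then (T2) holds and (T1) fails.
\item With the same spaces and measures, let $c(x,y)=x$. Then (T1) holds and (T2) fails.
\end{enumerate}
\end{xpl}

\end{document}
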